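\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[]{Maximizing the first Steklov eigenvalue of tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric, Weinstock inequality, polyhedra.}
\subjclass[2020]{Primary 35P15. Secondary 52B60}

\begin{abstract}
We establish a Weinstock inequality for tetrahedra.

The first nonzero Steklov eigenvalue of a tetrahedron with given
surface area is largest when the tetrahedron is regular, and only
then. The same follows for given volume. The inequality comes with an
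explicit remainder term of optimal order.
\end{abstract}

\maketitle

\section{\bf Introduction}

Steklov eigenvalues describe the vibration of a membrane whose mass
sits on its rim, and the current that flows through the surface of a
conductor when a voltage is applied there. The shape of the domain
limits how large they can be. If $\sigma_1$ denotes the first nonzero
eigenvalue and $L$ the perimeter, then Weinstock's theorem \cite{W54}
for simply connected plane domains reads:
\[
\text{$\sigma_1 L$ is largest for the disk.}
\]
In space, the perimeter is replaced by the square root of the surface
area $S$. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT21} proved
that the ball maximizes $\sigma_1 \sqrt{S}$ among convex bodies, and
Fraser and Schoen \cite{FS19} showed that convexity cannot be relaxed
to contractibility. At given volume $V$ the ball is optimal among all
domains, by a theorem of Brock \cite{B01}.

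What happens when the domain must be a polygon or a polyhedron? In the
plane, the question goes back to Oudet and was recently answered by
Cheng and Zhang \cite{CZ26}: the regular $N$-gon maximizes
$\sigma_1 L$ among all $N$-gons. This paper settles the first case of
the problem in three dimensions. Among tetrahedra,
\[
\text{$\sigma_1 \sqrt{S}$ is largest when the tetrahedron is regular.}
\]
By the isoperimetric inequality for tetrahedra, it follows that
\[
\text{$\sigma_1 V^{1/3}$ is largest when the tetrahedron is regular.}
\]
We prove more, namely that the eigenvalue drops at a linear rate as
the tetrahedron departs from regularity. Simplices of dimension four
and higher remain open; see Section~\ref{discussion}.

The proof rests on linearly transplanted trial functions. For nearly
regular tetrahedra we transplant an eigenfunction of the regular one,
and for the rest we transplant a quadratic polynomial. This division
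of labor was used by Laugesen and Siudeja \cite{LS09} for the Neumann
eigenvalue of triangles. Two difficulties arise here. A linear map
rescales the four faces by different factors, so that it changes the
boundary measure. More seriously, we have no formula for the
eigenfunctions of the regular tetrahedron, nor even for the sharp
constant.

We manage without such formulas. Symmetry reduces the transplanted
Rayleigh quotient to a handful of numbers, and we estimate them by
showing that the eigenfunction is close to a quadratic polynomial.
The tools are a trace inequality derived from orthogonal polynomials
on the simplex, and residual bounds by divergence-free vector fields.
The latter idea is classical, going back to Prager and Synge
\cite{PS47}. Cheng and Zhang \cite{CZ26} likewise combine
transplantation with a trace bound to treat triangles, for which they
obtain a linear stability estimate. All computations below can be
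checked by hand.

The closest earlier result in higher dimensions concerns rectangular
boxes, where variables separate: the cube maximizes $\sigma_1$ among
boxes of given volume or surface area, by work of Girouard,
Lagac\'e, Polterovich and Savo \cite{GLPS19}. Laugesen \cite{L19}
extended the result on volume to the second Robin eigenvalue. We are
not aware of an earlier sharp Steklov bound for tetrahedra. Polygons
of given area are treated by Luo and Xie \cite{LX26b}, and the
parallel Dirichlet and Neumann problems are reviewed in
Section~\ref{survey}.

\section{\bf Notation}

On a bounded Lipschitz domain $\Omega \subset \R^3$, a Steklov
eigenfunction is a harmonic function with
$\partial u/\partial n = \sigma u$ on the boundary. The eigenvalues
form a sequence
\[
0 = \sigma_0 < \sigma_1 \leq \sigma_2 \leq \dots \to \infty ,
\]
and the \textbf{Rayleigh Principle} takes the form
\[
\sigma_1 = \min_v \frac{\int_\Omega |\nabla v|^2 \, dV}
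{\min_{a \in \R} \int_{\partial \Omega} (v-a)^2 \, dS} ,
\]
where $v$ ranges over the functions in $H^1(\Omega)$ whose boundary
values are not constant.

For a tetrahedron $T$ with centroid $\bx_0$, let
\begin{itemize}
\item[] $V=$ volume,
\item[] $S=$ surface area,
\item[] $I_1 \geq I_2 \geq I_3 > 0$ be the eigenvalues of the matrix
$\int_T (\bx-\bx_0)(\bx-\bx_0)^T \, dV$.
\end{itemize}
The \textbf{asymmetry} of $T$ compares the harmonic mean of these
moments with the largest of them:
\[
t = 1 - \frac{3}{I_1 (1/I_1 + 1/I_2 + 1/I_3)} \in [0,1) .
\]
It vanishes precisely for regular tetrahedra, as we will see in
Section~\ref{sec:trans}.

The product $\sigma_1 \sqrt{S}$ is scale invariant. Denote its value
for the regular tetrahedron by $C_*$.

\section{\bf Isoperimetric upper bounds on the first eigenvalue}

Every convex body in $\R^3$ satisfies
$\sigma_1 \sqrt{S} \leq 2\sqrt{\pi}$ by \cite{BFNT21}. Here is the
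sharp bound for tetrahedra.

\begin{theorem} \label{main}
Every tetrahedron satisfies
\begin{equation} \label{mainS}
\sigma_1 \sqrt{S} \leq C_* ,
\end{equation}
and consequently
\begin{equation} \label{mainV}
\sigma_1 V^{1/3} \leq \frac{C_*}{6^{1/2} \, 3^{1/12}} .
\end{equation}
Each inequality is an equality for regular tetrahedra and for no
others.
\end{theorem}

Inequality \eqref{mainV} follows from \eqref{mainS} by the classical
isoperimetric inequality $S^3 \geq 216\sqrt{3} \, V^2$ for
tetrahedra, which is an equality in the regular case \cite{H57}. In
turn, \eqref{mainS} and its equality statement follow from a
quantitative estimate.

\begin{theorem} \label{stable}
Every tetrahedron with asymmetry $t$ satisfies
\[
\sigma_1 \sqrt{S} \leq \Big( 1 - \frac{t}{100} \Big) C_* .
\]
\end{theorem}

We have not tried to optimize the number $100$. The first power of
$t$ is optimal: a tetrahedron of small asymmetry is the image of a
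regular one under a linear map $I+O(t)$, and such a map changes every
Rayleigh quotient by a factor $1+O(t)$.

Along the way we locate the sharp constant.

\begin{theorem} \label{regular}
The first nonzero Steklov eigenvalue of the regular tetrahedron has
multiplicity three, and
\[
1.33 < C_* < 1.39 .
\]
\end{theorem}

Thus Theorem~\ref{main} lowers the constant $2\sqrt{\pi} \simeq 3.54$
for convex bodies by a factor of more than $2.5$.

\section{\bf Eigenfunctions of the regular tetrahedron}

This section sets up the trial functions and computes what happens to
them under a linear map.

\subsection{The regular tetrahedron}

Write $\bx=(x,y,z)$, and let $E$ be the tetrahedron with vertices
\[
p_1=(1,1,1), \quad p_2=(1,-1,-1), \quad p_3=(-1,1,-1), \quad
p_4=(-1,-1,1).
\]
Note that $\sum_j p_j=0$ and $\sum_j p_j p_j^T = 4I$. The face $F_j$
opposite $p_j$ lies in the plane $p_j \cdot \bx=-1$ and has area
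$2\sqrt{3}$, and the volume of $E$ is $8/3$. The symmetry group
$\Gamma$ is generated by the permutations of the coordinates and the
changes of sign of two coordinates.

Let $\av{f}$, $\av{f}_j$ and $\av{f}_\partial$ be the averages of $f$
over $E$, $F_j$ and $\partial E$, and put $\|f\|^2=\av{|f|^2}$. The
divergence theorem says
\begin{equation} \label{divthm}
\av{\dv {\mathbf F}} = -\frac{3}{4} \sum_j \av{{\mathbf F} \cdot p_j}_j .
\end{equation}
Applying it to $f\bx$ and to $f$ times a constant vector, we get
\begin{equation} \label{bdry}
\av{f}_\partial = \av{f + \tfrac13 \bx \cdot \nabla f} , \qquad
\av{f}_j = \av{f}_\partial - \tfrac13 p_j \cdot \av{\nabla f} .
\end{equation}

A monomial has average zero unless its three exponents have the same
parity. The slice of $E$ at a given $x$ is the rectangle
$|y+z| \leq 1+x$, $|y-z| \leq 1-x$, from which one finds
\begin{equation} \label{moments}
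\begin{aligned}
\av{x^2}&=\tfrac15, & \av{xyz}&=\tfrac1{15}, &
\av{x^4}&=\tfrac3{35}, & \av{x^2y^2}&=\tfrac1{21}, \\
\av{x^3yz}&=\tfrac1{35}, & \av{x^6}&=\tfrac1{21}, &
\av{x^4y^2}&=\tfrac1{45}, & \av{x^2y^2z^2}&=\tfrac{17}{945}.
\end{aligned}
\end{equation}
Then \eqref{bdry} gives $\av{x^2}_\partial=1/3$,
$\av{xyz}_\partial=2/15$ and $\av{y^2z^2}_\partial=1/9$.

It is convenient to work with the reciprocal of the eigenvalue. Define
\[
K = \max_f \frac{\av{f^2}_\partial - \av{f}_\partial^2}{\|\nabla f\|^2} ,
\qquad \text{so that} \qquad
C_* = \frac{\sqrt{8\sqrt{3}}}{3\sqrt{3}\, K} .
\]
The first eigenfunctions are the nonzero solutions $u$ of
\begin{equation} \label{weak}
\av{u\varphi}_\partial = K \av{\nabla u \cdot \nabla \varphi}
\qquad \text{for all } \varphi \in H^1(E).
\end{equation}
The trial function $x+\frac75 yz$ shows
\begin{equation} \label{Klower}
K > 0.518 .
\end{equation}

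\subsection{Symmetric families}

By a \textbf{symmetric family} we mean a linear map $c \mapsto f_c$
from $\R^3$ into $H^1(E)$ such that
$f_{\gamma c}(\gamma \bx)=f_c(\bx)$ for all $\gamma \in \Gamma$. Two
examples are
\[
\ell_c = c_1 x + c_2 y + c_3 z , \qquad
h_c = c_1 yz + c_2 zx + c_3 xy .
\]
Symmetry forces $\av{f_c}=\av{f_c}_\partial=0$ and
$\av{\nabla f_c}=ac$ for a constant $a$. Hence by \eqref{bdry},
\begin{equation} \label{facemean}
\av{f_c}_j = -\frac{a}{3} \, c \cdot p_j .
\end{equation}

Now let $|c|=1$. Invariance under sign changes and permutations shows
that there are constants $X,Y,Z$, depending only on the family, with
\begin{equation} \label{XYZ}
\av{(\partial_i f_c)^2} = Y + (X-Y) c_i^2 , \qquad
\av{\partial_i f_c \, \partial_k f_c} = Z c_i c_k \quad (i \neq k).
\end{equation}
For the family $\ell_c+sh_c$ they are $X=1$, $Y=s^2/5$ and
$Z=1+s^2/5$.

A quadratic form in $c$ that is invariant under the symmetries fixing
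$p_j$ is a combination of $|c|^2$ and $(c \cdot p_j)^2$. Therefore
\begin{equation} \label{facesq}
\av{f_c^2}_j = \av{f_c^2}_\partial
\big( 1 + \theta \, [ (c \cdot p_j)^2 - 1 ] \big)
\end{equation}
for a constant $\theta$. The left side is nonnegative, while
$(c \cdot p_j)^2$ takes all values in $[0,3]$, and so we may take
$-1/2 \leq \theta \leq 1$. For the polynomial family,
\begin{equation} \label{facepoly}
\av{(\ell_c+sh_c)^2}_j = \frac13 + \frac{4s}{15} + \frac{s^2}{9}
- \Big( \frac{2s}{15} + \frac{2s^2}{45} \Big) [ (c \cdot p_j)^2 - 1 ] .
\end{equation}
To check the last coefficient, take $j=1$ and $c=p_1/\sqrt{3}$. On
$F_1$ we then have $\ell_c=-1/\sqrt{3}$ and
$h_c=(1-|\bx|^2)/(2\sqrt{3})$, while $|\bx|^2$ has mean $1$ and
variance $4/15$. Thus the left side equals $1/3+s^2/45$.

The next lemma contains all we need to know about the eigenfunctions.
It is proved in Section~\ref{pr:regular}.

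\begin{lemma} \label{eigen}
One has $K<0.5384$. The first eigenspace of $E$ consists of the
members of a symmetric family $u_c$ with $\|\nabla u_c\|=|c|$, and
the constants of this family satisfy
\[
X-Y \geq 0.177 , \qquad \frac{3Z-X+Y}{2} \geq 0.727 .
\]
\end{lemma}

\subsection{Transplanting to a general tetrahedron} \label{sec:trans}

After a translation, any tetrahedron has the form $T=M(E)$ with $M$
an invertible matrix. Put
\[
G=M^{-1}M^{-T} ,
\]
and rescale $T$ so that $G$ has trace $3$. The moments $I_1,I_2,I_3$
are proportional to the eigenvalues of $MM^T$, which are those of
$G^{-1}$. Hence the smallest eigenvalue of $G$ equals $1-t$. In
particular, $t=0$ if and only if $M$ is orthogonal, that is, $T$ is
regular.

Define
\[
g_j = \sqrt{\frac{p_j \cdot Gp_j}{3}} , \qquad
g = \frac14 \sum_j g_j , \qquad
w_j = \frac{g_j}{4g} , \qquad
D = (g^2 \det G)^{1/4} .
\]
The tetrahedron $T$ has volume $\frac83 (\det G)^{-1/2}$, and its
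faces have areas $2\sqrt{3} \, g_j (\det G)^{-1/2}$. So $w_j$ is the
share of the surface area carried by the $j$th face. Using
$f \circ M^{-1}$ in the Rayleigh Principle for $T$, we obtain
\begin{equation} \label{transplant}
\frac{\sigma_1 \sqrt{S}}{C_*} \leq
\frac{K \av{\nabla f \cdot G \nabla f}}{D \Var_w f} , \qquad
\Var_w f = \sum_j w_j \av{f^2}_j - \Big( \sum_j w_j \av{f}_j \Big)^{\! 2} .
\end{equation}

We will always take $f=f_c$ from a symmetric family, where $c$ is a
\emph{unit eigenvector of $G$ with eigenvalue $1-t$}. Introduce
\begin{gather*}
\zeta = \sum_i G_{ii} c_i^2 - (1-t) = -\sum_{i \neq k} G_{ik} c_i c_k ,
\qquad \omega^2 = \frac{1}{g^2}-1 , \\
m_1 = \sum_j w_j \, c \cdot p_j , \qquad
m_2 = \sum_j w_j [ (c \cdot p_j)^2 - 1 ] .
\end{gather*}
Formulas \eqref{facemean}--\eqref{facesq} then yield
\begin{align}
\av{\nabla f_c \cdot G \nabla f_c} &= X+2Y - (X-Y)t - (Z-X+Y)\zeta ,
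\label{energy} \\
\Var_w f_c &= \av{f_c^2}_\partial (1+\theta m_2) - a^2 m_1^2/9 .
\label{mass}
\end{align}
Each of the geometric quantities is controlled by the asymmetry.

\begin{lemma} \label{geometry}
Every tetrahedron satisfies:
\begin{enumerate}
\item[(a)] $\det G \geq (1-t)^2(1+2t)$;
\item[(b)] $0 \leq 1-g^2 \leq \min \{ 1/2 , \, t^2/(3-3t) \}$, and
$1-g^2 \leq t^2/2$ if $t \leq 8/9$;
\item[(c)] $0 \leq \zeta \leq 3t/2$;
\item[(d)] $m_1^2 \leq \omega^2$ and
$-\frac13 (1+\omega^2)\zeta - \omega^2 \leq m_2 \leq \frac12 \omega^2$.
\end{enumerate}
\end{lemma}

\section{\bf Proof of Theorem \ref{regular} and Lemma \ref{eigen}}
\label{pr:regular}

\subsection*{A trace inequality}

Let $\beta_j=(1+p_j \cdot \bx)/4$ be the barycentric coordinates on
$E$, and consider the nonnegative matrix
\[
\tau = \sum_j \beta_j (p_j-\bx)(p_j-\bx)^T
= \sum_j \beta_j p_j p_j^T - \bx\bx^T
= \begin{pmatrix} 1&z&y \\ z&1&x \\ y&x&1 \end{pmatrix} - \bx\bx^T .
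\]
It annihilates the normal vector on each face. Hence the operator
$-\dv(\tau\nabla)$ is symmetric on polynomials. It sends a monomial
of degree $n$ to $n(n+3)$ times that monomial, plus terms of lower
degree. So the orthogonal polynomials of degree $n$ on $E$ are
eigenfunctions with eigenvalue $n(n+3)$, as is well known
\cite{DX14}. For each such polynomial $P$,
\begin{equation} \label{jacobi}
n(n+3) \av{Pf} = \av{\tau \nabla P \cdot \nabla f} ,
\qquad f \in H^1(E).
\end{equation}
Expand $f=\sum_n f^{(n)}$ in orthogonal polynomials, with $f^{(n)}$
of degree $n$. By \eqref{jacobi} and Bessel's inequality,
$\av{\nabla f \cdot \tau \nabla f} \geq \sum_n n(n+3) \|f^{(n)}\|^2$.

For $\varepsilon>0$, formula \eqref{bdry} gives
\[
\av{f^2}_\partial = \av{f^2 + \tfrac23 f \, \bx \cdot \nabla f}
\leq (1+\varepsilon) \|f\|^2
+ \frac{1}{9\varepsilon} \| \bx \cdot \nabla f \|^2 .
\]
Since $|p_j|^2=3$, we have
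$(\bx \cdot \nabla f)^2 \leq 3|\nabla f|^2 - \nabla f \cdot \tau \nabla f$.
Therefore
\begin{equation} \label{trace}
\av{f^2}_\partial \leq \frac{1}{3\varepsilon} \|\nabla f\|^2
+ \sum_{n \geq 0} \Big( 1+\varepsilon - \frac{n(n+3)}{9\varepsilon} \Big)
\|f^{(n)}\|^2 .
\end{equation}

\subsection*{The first eigenspace}

Suppose a first eigenfunction $u$ has $\av{u\bx}=0$. Apply
\eqref{trace} to $f=u-\av{u}$ with $\varepsilon=2/3$. The terms
$n=0,1$ vanish and the others are nonpositive, so that $K \leq 1/2$,
contrary to \eqref{Klower}.

Hence $u \mapsto \av{u\bx}$ maps the first eigenspace injectively
into $\R^3$. The map commutes with $\Gamma$, which acts irreducibly
on $\R^3$, and so it is an isomorphism. This proves that the
multiplicity is three. The inverse map is a symmetric family $u_c$,
which we normalize by $\|\nabla u_c\|=|c|$.

Write $u=u_{(1,0,0)}$ and $q=\sqrt{5/2} \, yz$. The gradients of $x$
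and $q$ are orthonormal. Decompose
\begin{equation} \label{decomp}
u = ax + bq + r , \qquad
\av{\nabla r \cdot \nabla x} = \av{\nabla r \cdot \nabla q} = 0 ,
\end{equation}
and put $\delta=\|\nabla r\|$, so that $a^2+b^2+\delta^2=1$. Here $r$
is the first member of the symmetric family
$r_c=u_c-a\ell_c-b\sqrt{5/2}\,h_c$.

\subsection*{Estimates on the remainder}

We claim
\begin{equation} \label{rem1}
\av{r^2}_\partial \leq \Big( \frac13+\frac1{20} \Big) \delta^2 ,
\end{equation}
and
\begin{equation} \label{rem2}
\av{xr}_\partial = 0 , \qquad
\av{qr}_\partial^2 \leq \frac{593}{90720} \, \delta^2 .
\end{equation}

The function $r$ changes sign when $(x,y)$ is replaced by $(-x,-y)$,
and when $(x,z)$ is replaced by $(-x,-z)$. Among monomials of degree
at most two, only $x$ and $yz$ behave this way. Thus $r^{(0)}=0$,
while $r^{(1)}$ is a multiple of $x$ and $r^{(2)}$ is a multiple of
the orthogonal polynomial $Q=yz-x/3$. We have $\|x\|^2=1/5$ and
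$\|Q\|^2=8/315$. Inequality \eqref{trace} with $\varepsilon=1$,
followed by \eqref{jacobi}, gives
\begin{align*}
\av{r^2}_\partial
&\leq \frac{\delta^2}{3} + \frac{14}{9} \|r^{(1)}\|^2
+ \frac89 \|r^{(2)}\|^2 \\
&= \frac{\delta^2}{3}
+ \frac{35}{72} \av{\tau \nabla x \cdot \nabla r}^2
+ \frac{7}{20} \av{\tau \nabla Q \cdot \nabla r}^2 .
\end{align*}
In view of \eqref{decomp}, the two vector fields here may be replaced
by
\begin{align*}
\Phi_1 &= \tfrac45 \nabla x + \tfrac23 \nabla(yz) - \tau \nabla x
= \big( x^2-\tfrac15 , \; xy-\tfrac13 z , \; xz-\tfrac13 y \big) , \\
\Phi_2 &= \tau \nabla Q - \tfrac{40}{63} \nabla(yz) ,
\end{align*}
where
\[
\tau \nabla Q = \big( y^2+z^2+\tfrac13 x^2-\tfrac13-2xyz , \;
\tfrac23 z+\tfrac43 xy-2y^2z , \; \tfrac23 y+\tfrac43 xz-2yz^2 \big) .
\]
From \eqref{moments} we compute
\[
\|\Phi_1\|^2=\frac{152}{1575} , \qquad
\|\Phi_2\|^2=\frac{32}{135}-\frac{640}{3969} , \qquad
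\av{\Phi_1 \cdot \Phi_2}=\frac{16}{945} .
\]
The Gram matrix of $\sqrt{35/72}\,\Phi_1$ and $\sqrt{7/20}\,\Phi_2$
thus has positive entries, bounded by those of
\[
\begin{pmatrix} 0.047 & 0.007 \\ 0.007 & 0.027 \end{pmatrix} .
\]
The largest eigenvalue of this matrix is less than $1/20$, because
$0.003 \cdot 0.023>0.007^2$. Estimate \eqref{rem1} follows.

For \eqref{rem2}, consider the divergence-free fields
\begin{align*}
{\mathbf A} &= \tfrac13 (1,z,y) , \\
{\mathbf F} &= \tfrac1{12} \big( 1-x^2+2y^2+2z^2 , \; 3z+xy , \; 3y+xz \big) ,
\end{align*}
and ${\mathbf B}=(B_1,B_2,B_3)$, where
\begin{gather*}
B_1 = 2-2x^2-6y^2-6z^2+12xyz , \\
B_2 = z+2xy+5x^2z-3y^2z-5z^3 , \qquad B_3(x,y,z)=B_2(x,z,y) .
\end{gather*}
On each face $F_j$,
\[
-3{\mathbf A} \cdot p_j = x , \qquad -3{\mathbf F} \cdot p_j = yz ,
\qquad {\mathbf B} \cdot p_j = 0 .
\]
(By symmetry it is enough to check these identities on the plane
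$x+y+z=-1$.) So \eqref{divthm} implies
$\av{xr}_\partial=\av{{\mathbf A} \cdot \nabla r}=0$ and
\[
\av{yz \, r}_\partial
= \av{({\mathbf F}_0+\tfrac1{64}{\mathbf B}) \cdot \nabla r} ,
\]
where
\[
{\mathbf F}_0 = {\mathbf F} - \tfrac2{15} \nabla x - \tfrac5{18} \nabla(yz)
= \tfrac1{12} \big( 2y^2+2z^2-x^2-\tfrac35 , \; xy-\tfrac13 z , \;
xz-\tfrac13 y \big) .
\]
By \eqref{moments},
\[
\|12{\mathbf F}_0\|^2=\frac{104}{225} , \qquad
\av{12{\mathbf F}_0 \cdot {\mathbf B}}=-\frac{16}{35} , \qquad
\|{\mathbf B}\|^2=\frac{256}{105} .
\]
Hence
$\|{\mathbf F}_0+{\mathbf B}/64\|^2=(104/225-3/35)/144=593/226800$.
The Cauchy--Schwarz inequality completes the proof of \eqref{rem2}.

\subsection*{The eigenvalue and the coefficients}

Put $\kappa=K-1/3$ and $\rho=\av{qr}_\partial$. Note that
$\kappa>1/6$ by \eqref{Klower}. Taking $\varphi=x,q,r$ in
\eqref{weak}, and using \eqref{rem1} and \eqref{rem2}, we find
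\[
\sqrt{\tfrac{2}{45}} \, b = \kappa a , \qquad
\sqrt{\tfrac{2}{45}} \, a + \rho = \big( \kappa+\tfrac1{18} \big) b , \qquad
\big( \kappa-\tfrac1{20} \big) \delta^2 \leq b\rho .
\]
Neither $a$ nor $b$ can vanish, since otherwise $a=b=\delta=0$.
Eliminating $a$ gives $\rho=b\phi(\kappa)$, where
\[
\phi(\kappa) = \kappa + \frac1{18} - \frac{2}{45\kappa} .
\]
Thus
\begin{equation} \label{deltab}
\big( \kappa-\tfrac1{20} \big) \delta^2 \leq b^2 \phi(\kappa) .
\end{equation}
Combining \eqref{deltab} with the bound on $\rho^2$ in \eqref{rem2},
we get
\[
\big( \kappa-\tfrac1{20} \big) \phi(\kappa) \leq \frac{593}{90720}
< 0.0066 .
\]
Now $\phi'>1$ and $0.0437<\phi(0.205)<0.0438$. The left side would
therefore exceed $0.0067$ if $\kappa \geq 0.205$. We conclude that
\[
\kappa<0.205 , \qquad K<0.5384 .
\]
Together with \eqref{Klower}, this gives $1.33<C_*<1.39$ and finishes
the proof of Theorem~\ref{regular}.

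Next, $b^2/a^2=45\kappa^2/2<0.946$. The function
$\phi(\kappa)-0.283(\kappa-1/20)$ is increasing and is negative at
$0.205$, so \eqref{deltab} gives $\delta^2/b^2<0.283$. Since
$a^2+b^2+\delta^2=1$, it follows that
\[
a^2 > \frac{1}{1+0.946 \cdot 1.283} > 0.4517 , \qquad
\delta^2 < \frac{0.946 \cdot 0.283}{1+0.946 \cdot 1.283} < 0.121 .
\]

The constants of the family $u_c$ satisfy $X+2Y=1$ and
$X=\av{(\partial_x u)^2} \geq \av{\partial_x u}^2=a^2$. Hence
\[
X-Y = \frac{3X-1}{2} \geq 0.177 .
\]
For the last inequality in Lemma~\ref{eigen}, take
$c=(1,1,0)/\sqrt{2}$ and $d=(1,-1,0)/\sqrt{2}$. The polynomials
$\ell_c$ and $h_c$ depend only on $x+y$ and $z$, so that
$d \cdot \nabla u_c=d \cdot \nabla r_c$. Writing $X',Y',Z'$ for the
constants of the family $r_c$, we deduce from \eqref{XYZ} that
\[
X+Y-Z = 2\av{(d \cdot \nabla u_c)^2} = X'+Y'-Z' .
\]
Here $X'+Y' \leq X'+2Y'=\delta^2$. Further, if $e=p_1/\sqrt{3}$ then
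$0 \leq \av{(e \cdot \nabla r_e)^2}=(\delta^2+2Z')/3$. Therefore
$X+Y-Z \leq 3\delta^2/2$, and
\[
\frac{3Z-X+Y}{2} = 1-\frac32 (X+Y-Z) \geq 1-\frac94 \delta^2 \geq 0.727 .
\]
Lemma~\ref{eigen} is proved.

\section{\bf Proof of Theorem \ref{stable} and Lemma \ref{geometry}}

We begin with Lemma~\ref{geometry}. A bar will denote the average
over $j=1,2,3,4$. The eigenvalues of $G$ lie in $[1-t,1+2t]$ and add
up to $3$, and one of them equals $1-t$. This implies (a), and also
that the squares of the entries of $G-I$ add up to at most $6t^2$.

For (b), note that $\overline{g_j^2}=1$, so that $1-g^2$ is the
variance of the four numbers $g_j$. Since $\sum_j p_j=0$, the
triangle inequality bounds each $g_j$ by the sum of the other three.
Thus $g_j \leq 2g$, which gives $1 \leq 2g^2$. Next,
\begin{equation} \label{gsq}
g_j^2 = 1+\frac23 \sum_{i<k} G_{ik} \, (p_j)_i (p_j)_k ,
\end{equation}
and so the variance of the numbers $g_j^2$ is
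$\frac49 \sum_{i<k} G_{ik}^2 \leq \frac43 t^2$. Because
$g_j \geq \sqrt{1-t}$, we have
$|g_j-g_l| \leq |g_j^2-g_l^2|/(2\sqrt{1-t})$, and hence
$1-g^2 \leq t^2/(3-3t)$. Finally, let $\alpha=\sqrt{1-t}$ and
$\beta=\sqrt{1+2t}$. Averaging $(g_j-\alpha)(\beta-g_j) \geq 0$ gives
$g \geq (1+\alpha\beta)/(\alpha+\beta)$, that is,
\[
1-g^2 \leq \frac{2t^2}{(\alpha+\beta)^2} .
\]
One has $\alpha+\beta \geq 2$ when $t \leq 8/9$, which completes (b).

For (c), the matrix $G-(1-t)I$ is nonnegative, has trace $3t$ and
annihilates $c$. So $\zeta$ is $3t$ times a convex combination of
sums $\sum_i c_i^2 d_i^2$, where $d$ is a unit vector orthogonal to
$c$. The numbers $c_id_i$ add up to $0$ and their absolute values add
up to at most $1$. Each therefore has absolute value at most $1/2$,
and $\sum_i c_i^2d_i^2 \leq 1/2$.

For (d), put $\eta_j=g_j/g-1$ and $a_j=c \cdot p_j$. Then
$\overline{\eta_j^2}=\omega^2$, $\overline{a_j}=0$ and
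$\overline{a_j^2}=1$. Thus $m_1=\overline{\eta_j a_j}$ has square at
most $\omega^2$. Using $2\eta_j=g_j^2/g^2-1-\eta_j^2$ and
\eqref{gsq}, we find
\[
m_2 = \overline{\eta_j (a_j^2-1)}
= -\frac{\zeta}{3g^2} + \frac12 \, \overline{\eta_j^2 (1-a_j^2)} .
\]
Since $-2 \leq 1-a_j^2 \leq 1$, part (d) follows.

\vspace{6pt}
Now we prove Theorem~\ref{stable}, in two cases.

\subsection*{Nearly regular tetrahedra: $0 \leq t \leq 1/8$}

Take $f=u_c$ in \eqref{transplant}. In this range
Lemma~\ref{geometry}(b) gives $1-g^2 \leq 8t^2/21$, and hence
$\omega^2 \leq 0.384 \, t^2 \leq 0.006$. With part (a) we get
$D^4 \geq 1-\xi$, where $\xi=3.381t^2-2t^3 \in [0,0.053]$. On that
interval $(1-\xi)^{1/4} \geq 1-0.256\xi$, by concavity and a check at
the endpoints. Thus
\[
D \geq 1-0.866t^2+0.512t^3 .
\]

In \eqref{mass} we have $\av{u_c^2}_\partial=K>1/2$ and $a^2 \leq 1$
and $-1/2 \leq \theta \leq 1$. So by Lemma~\ref{geometry}(d),
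\[
\frac{\Var_w u_c}{K}
\geq 1-\frac{1+\omega^2}{3} \zeta-\omega^2-\frac29 \omega^2
\geq 1-0.336\zeta-0.47t^2 .
\]
Multiplying these estimates, and using
$1.336t-0.512t^2 \leq 0.159$, we obtain
\[
\Big( 1-\frac{t}{100} \Big) \frac{D \Var_w u_c}{K}
\geq 1-0.336\zeta-0.169t .
\]
In view of \eqref{transplant} and \eqref{energy}, it is now enough to
show
\[
(X-Y)t+(Z-X+Y-0.336)\zeta \geq 0.169t .
\]
The left side is an affine function of $\zeta \in [0,3t/2]$. By
Lemma~\ref{eigen}, it is at least $0.177t$ when $\zeta=0$, and at
least $(0.727-0.504)t$ when $\zeta=3t/2$. This finishes the first
case.

\subsection*{All other tetrahedra: $1/8 \leq t < 1$}

Take $f=\ell_c+sh_c$ with $s=\frac54(1-t)$. By \eqref{energy} and
$\zeta \geq 0$,
\[
\av{\nabla f \cdot G \nabla f} \leq 1-t+\frac{s^2}{5}(2+t)
= \frac{(1-t)(26-5t-5t^2)}{16} .
\]
By \eqref{facemean}, \eqref{facepoly} and Lemma~\ref{geometry}(d),
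\begin{align*}
\Var_w f &\geq \frac13+\frac{4s}{15}+\frac{s^2}{9}
- \omega^2 \Big( \frac19+\frac{s}{15}+\frac{s^2}{45} \Big) \\
&\geq \Big( \frac13+\frac{4s}{15}+\frac{s^2}{9} \Big)
\Big( 1-\frac{\omega^2}{3} \Big)
= \frac{121-98t+25t^2}{144} \Big( 1-\frac{\omega^2}{3} \Big) .
\end{align*}
Define $\nu \geq 0$ by $g^2=1-\nu^2/2$. Lemma~\ref{geometry}(b) says
that $\nu \leq 1$ always, and $\nu \leq t$ when $t \leq 8/9$.
Inserting our estimates and Lemma~\ref{geometry}(a) into
\eqref{transplant}, we find
\begin{equation} \label{far}
\frac{\sigma_1 \sqrt{S}}{C_*} \leq \frac{K}{\Psi(t) W(\nu)} ,
\end{equation}
where
\begin{align*}
\Psi(t) &= \frac{(1+2t)^{1/4}}{(1-t)^{1/2}} \,
\frac{121-98t+25t^2}{9(26-5t-5t^2)} , \\
W(\nu) &= g^{1/2} \Big( 1-\frac{\omega^2}{3} \Big)
= \Big( 1-\frac{2\nu^2}{3} \Big) \Big( 1-\frac{\nu^2}{2} \Big)^{\! -3/4} .
\end{align*}
Since $K<0.5384$, our task is to prove
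\begin{equation} \label{task}
\Big( 1-\frac{t}{100} \Big) \Psi(t) W(\nu) \geq 0.5384 .
\end{equation}

The function $W$ is decreasing on $[0,1]$, because
\[
-\frac{W'(\nu)}{W(\nu)} = \frac{\nu(7-2\nu^2)}{(3-2\nu^2)(4-2\nu^2)} ,
\]
and this expression is at most $3\nu/4$ when $\nu \leq 1/2$. For
$\Psi$ we have
\[
\frac{\Psi'(t)}{\Psi(t)} = \frac{1}{2+4t}+\frac{1}{2-2t}
-\frac{98-50t}{121-98t+25t^2}+\frac{5+10t}{26-5t-5t^2} .
\]
The first two terms add up to at least $(1+\sqrt{2})^2/6>0.971$, by
Cauchy--Schwarz. The third fraction is at most $0.82+t/4$: after
clearing the denominator, this claim becomes
$1.22-0.11t-4t^2+6.25t^3 \geq 0$, which holds on $[0,1]$ since
$4t^2-6.25t^3 \leq 1/4$. The last fraction is at least
$0.192+0.384t$. Hence
\[
\frac{\Psi'(t)}{\Psi(t)} \geq 0.343+0.134t , \qquad 0 \leq t<1 .
\]

These derivative bounds show that $(1-t/100)\Psi(t)W(t)$ is
increasing on $[1/8,1/2]$. At $t=1/8$ we have $\Psi>0.5418$ and
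$W>0.9954$, and so the product exceeds $0.5386$. Because
$W(\nu) \geq W(t)$, inequality \eqref{task} holds for $t \leq 1/2$.

For larger $t$, the monotonicity of $\Psi$ and $W$ gives the
following lower bounds.
\[
\begin{array}{c|c|c|c}
\text{range of } t & \Psi(t) & W(\nu) & \Psi(t)W(\nu) \\ \hline
[0.5,0.65] & \Psi(0.5)>0.657 & W(0.65)>0.858 & >0.56 \\
{[0.65,0.8]} & \Psi(0.65)>0.760 & W(0.8)>0.765 & >0.58 \\
{[0.8,1)} & \Psi(0.8)>0.983 & W(1)>0.560 & >0.55
\end{array}
\]
Since $0.99 \cdot 0.55>0.5384$, inequality \eqref{task} holds in each
row. This completes the proof of Theorem~\ref{stable}, and hence of
Theorem~\ref{main}.

\vspace{6pt}
In short, both trial functions are aimed along the direction in which
$T$ is stretched the most. The exact eigenfunction gains at first
order in $t$ and loses at second order. The quadratic polynomial
starts out with a handicap of a few percent, which it has made up by
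the time $t=1/8$.

\section{\bf Discussion of higher dimensions, and open problems}
\label{discussion}

With triangles and tetrahedra now understood, we expect the same
answer in every dimension.

\begin{conjecture} \label{simplex}
For $n \geq 4$, the regular simplex maximizes
$\sigma_1 S^{1/(n-1)}$ among all simplices in $\R^n$.
\end{conjecture}

The transplantation formula \eqref{transplant} and the trace
inequality \eqref{trace} have analogues for every $n$. However, our
argument also needs the linear part of the eigenfunction to carry a
good share of its energy, here more than $45\%$. We expect that share
to shrink as $n$ grows, so that Conjecture~\ref{simplex} will require
further ideas.

In three dimensions one may instead increase the number of faces.

\begin{problem}
Does the cube maximize $\sigma_1 \sqrt{S}$ among convex polyhedra
with six faces?
\end{problem}

These polyhedra are not all linear images of one model, and so linear
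transplantation alone will not suffice.

Finally, the Steklov problem is the case of the Robin problem in
which the eigenvalue equals zero. Freitas and Laugesen \cite{FL21}
proved that the ball maximizes the second Robin eigenvalue at given
volume, for a range of negative parameters that joins the Neumann
and Steklov problems.

\begin{problem}
For which Robin parameters does the regular tetrahedron maximize the
second eigenvalue among tetrahedra of given volume?
\end{problem}

\section{\bf Survey of Dirichlet and Neumann estimates} \label{survey}

For comparison, we record what is known under the two more familiar
boundary conditions.

P\'olya and Szeg\H{o} \cite{PS51} proved by symmetrization that the
equilateral triangle and the square minimize the first Dirichlet
eigenvalue among triangles and quadrilaterals of given area. Proofs
of their conjecture for all $N$-gons have recently been given by Wang
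\cite{Wa26} and Li \cite{Li26}. Symmetrization also shows that the
regular simplex is the minimizer among simplices of given volume, in
every dimension. Faifman and Polterovich \cite{FP26} found another
proof, by showing that the eigenvalue of a convex body is log-convex
under positive definite linear deformations.

The Neumann problem, like ours, asks for a maximum. Laugesen and
Siudeja \cite{LS09} proved that the first nonzero eigenvalue of a
triangle of given perimeter or area is largest in the equilateral
case. For given area, Endo and Osting \cite{EO26} treated convex
quadrilaterals, and Luo and Xie \cite{LX26a} treated all $N$-gons. In
higher dimensions, Osting and Viator \cite{OV26} have established
local optimality of the cube for both the Dirichlet and the Neumann
eigenvalue.

\end{document}
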